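\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Normally and finitely non-co-Hopfian groups]{An elementary proof of the structure theorem for normally and finitely non-co-Hopfian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a finitely generated group is isomorphic to every term of a descending chain of its finite-index normal subgroups. Van Limbeek proved that the quotient by the intersection of the chain is nilpotent, and is free abelian modulo torsion. His proof uses the structure theory of profinite self-embeddings and of contraction groups, nilpotent Lie groups, and an analysis prime by prime. We give a short proof that needs only index counting and textbook facts about finitely generated nilpotent groups.
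\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}
A group is called \emph{finitely non-co-Hopfian} when it is isomorphic to one of its proper subgroups of finite index. We are concerned with the case in which that subgroup is normal. By a \emph{normal copy} of $\Gamma$ we mean a finite-index normal subgroup of $\Gamma$ that is isomorphic to $\Gamma$.

The subgroups $2^k\bbZ^n$ form a descending chain of normal copies of $\bbZ^n$. Following his work on towers of regular self-covers of manifolds \cite{towers}, van Limbeek showed that every chain of normal copies is, after finitely many steps, the preimage of a chain in a free abelian group.

\begin{thm}[{van Limbeek \cite[Theorem 1.1]{vL}}]\label{thm:main}
Let $\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be normal copies of a finitely generated group $\Gamma$, with intersection $\Gamma_\infty$. Then $L:=\Gamma/\Gamma_\infty$ is nilpotent, and $L/\Tor(L)$ is free abelian.
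\end{thm}

\begin{rmk}\label{rmk:tail}
The group $\Tor(L)$ is finite, so it meets $\Gamma_k/\Gamma_\infty$ trivially for large $k$. For such $k$, the group $\Gamma_k/\Gamma_\infty$ is free abelian.
\end{rmk}

The purpose of this paper is to give an elementary proof of Theorem \ref{thm:main}. The only earlier proof we know of is that of \cite{vL}, most of which is spent bounding the nilpotency class of $\Gamma/\Gamma_k$. It applies Reid's theorems on open self-embeddings \cite{Reid} to the profinite completion of $\Gamma$, and it treats nilpotent $\Gamma$ by means of real Mal'cev completions and compact Lie groups. It then bounds the class by two separate arguments, one for almost all primes and one for a fixed prime. The second rests on the Gl\"ockner--Willis structure theory of totally disconnected contraction groups \cite{GW1}. It can now be shortened using their later nilpotency theorem \cite{GW2}, at the price of a further substantial input.

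The proof below uses none of these tools, and it does not distinguish between primes. Everything it takes from the literature is standard and is listed in Section \ref{sec:prelim}.

\subsection{Characteristic self-embeddings}
We also recall how two applications from \cite{vL} follow. First, torsion disappears when the chain comes from iterating a single map.

\begin{cor}\label{cor:char}
Let $\varphi$ be an injective endomorphism of a finitely generated group $\Gamma$ with image of finite index. Suppose every $\varphi^k(\Gamma)$ is normal, as happens when $\varphi(\Gamma)$ is characteristic. Then $\Gamma/\bigcap_k\varphi^k(\Gamma)$ is free abelian.
\end{cor}

\subsection{Scale-invariant groups}
A finitely generated group is \emph{scale-invariant} if it has a descending chain of finite-index subgroups isomorphic to itself whose intersection is finite. Nekrashevych and Pete \cite{NP} disproved Benjamini's conjecture that such groups are virtually nilpotent. For normal chains, however, more than the conjecture is true.

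\begin{cor}\label{cor:scale}
If $\Gamma_\infty$ is finite in Theorem \ref{thm:main}, then $\Gamma$ is virtually abelian.
\end{cor}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Write $G'=[G,G]$ and $\gamma_3(G)=[G',G]$. We prove three facts about a single normal copy $\Delta$ of $\Gamma$, where $t$ and $b$ depend only on $\Gamma$:
\begin{itemize}
\item $[\Gamma'\cap\Delta:\Delta']\leq t$ (Lemma \ref{lem:ab});
\item $\Gamma/\Delta$ is nilpotent (Proposition \ref{prop:nilp});
\item the commutator subgroup of $\Gamma/\Delta\gamma_3(\Gamma)$ has order at most $b$ (Proposition \ref{prop:two}).
\end{itemize}
The main point is to examine the sections $\Gamma_k/\Gamma_l$ far down the chain. By the first and third facts, $\Gamma$ acts on the class-two quotient of every such section with orbits of size at most $tb$. Hence one finite-index subgroup $\Lambda$ acts trivially on all of these quotients. As soon as the chain $\Lambda\Gamma_k$ has stabilized, they must be abelian. By the second fact, so are the sections themselves, and the theorem follows.

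Several ingredients have precedents. Proposition \ref{prop:nilp} is \cite[Proposition 5.1]{vL}, where it is deduced from \cite{Reid}. Our direct proof keeps two of Reid's ideas: comparing the index of a subgroup with that of its preimage \cite[Lemma 2.6]{Reid}, and centralizing a series with small factors by a fixed finite-index subgroup \cite[proof of Theorem 4.3]{Reid}. We shorten his argument by taking the iterated preimages themselves as the series. Proposition \ref{prop:two} is an algebraic counterpart, in class two, of the Lie group argument in \cite[Section 4]{vL}. Finally, Reid uses the conjugation action on a finite quotient of a normal copy in \cite[Proposition 2.8]{Reid}, for profinite groups in which every open subgroup contains a normal copy. Statement numbers in \cite{Reid} and \cite{vL} refer to the arXiv versions.

\section{Two examples}

These examples are not needed for the proof. The first, which for $p=2$ is \cite[Example 2.1]{vL}, shows that the sections at the top of the chain can be nonabelian.

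\begin{ex}
Let $p$ be a prime and let $R$ be $\bbZ$ or the $p$-adic integers $\bbZ_p$. Let $H_p(R)$ be the set $R^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+pxy').$$
The commutator of these two elements is $(0,0,p(xy'-x'y))$. The map $\varphi_p(x,y,z)=(px,py,p^2z)$ is an injective endomorphism, and its image is normal of index $p^4$. The quotient $K_p$ has commutator subgroup of order $p$. Thus the normal copies $\Gamma_k=\varphi_p(H_p(\bbZ))\times2^k\bbZ$, $k\geq1$, of $\Gamma=H_p(\bbZ)\times\bbZ$ give $\Gamma/\Gamma_\infty\cong K_p\times\bbZ$.
\end{ex}

The second shows that the profinite analogue of Theorem \ref{thm:main} is false.

\begin{ex}
The profinite group $G=\prod_pH_p(\bbZ_p)$ is topologically generated by three elements. Applying $\varphi_p$ at the first $k$ primes gives a descending chain of open normal subgroups $G_k\cong G$. The quotient $G/\bigcap_kG_k=\prod_pK_p$ contains a commutator of infinite order, so it is not abelian modulo torsion. For discrete groups, our proof excludes this behavior through the finiteness of the torsion subgroups in Lemma \ref{lem:ab} and Proposition \ref{prop:two}.
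\end{ex}

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is a finitely generated group, and $[x,y]=x^{-1}y^{-1}xy$.

\subsection{Subgroups of bounded index}
For $n\geq1$, let $\Gamma(n)$ be the intersection of all subgroups of $\Gamma$ of index at most $n$.

\begin{lem}\label{lem:core}
The subgroup $\Gamma(n)$ is normal of finite index, and every endomorphism of $\Gamma$ maps it into itself. It acts trivially on every $\Gamma$-set whose orbits have at most $n$ elements.
\end{lem}

\begin{proof}
A finitely generated group has finitely many subgroups of index at most $n$. This family is closed under conjugation and under taking preimages by endomorphisms. It contains the stabilizer of any point whose orbit has at most $n$ elements.
\end{proof}

\subsection{Abelianizations}
Set $t:=|\Tor(\Gamma/\Gamma')|$.

\begin{lem}\label{lem:ab}
Every normal copy $\Delta$ of $\Gamma$ satisfies $[\Gamma'\cap\Delta:\Delta']\leq t$.
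\end{lem}

\begin{proof}
Inclusion induces a map $\Delta/\Delta'\to\Gamma/\Gamma'$ between finitely generated abelian groups of equal rank, and its image has finite index. So its kernel $(\Gamma'\cap\Delta)/\Delta'$ is finite, and hence lies in $\Tor(\Delta/\Delta')\cong\Tor(\Gamma/\Gamma')$.
\end{proof}

\subsection{Nilpotent groups}
We use the following standard facts about a finitely generated nilpotent group $G$; see \cite[Chapter 5]{Rob}.
\begin{enumerate}[(N1)]
\item Every subgroup of $G$ is finitely generated. The elements of finite order form a finite normal subgroup $\Tor(G)$, and $G/\Tor(G)$ is torsion-free.
\item The Hirsch length of $G$ is additive in extensions, does not change on passing to a finite-index subgroup, and is zero only if $G$ is finite.
\item If $\gamma_3(G)=1$, then $[x,y]$ is central and is a homomorphism in each variable.
\item If $G/\gamma_3(G)$ is abelian, then so is $G$. (Indeed, the lower central series is then constant from $G'$ on.)
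\end{enumerate}

\section{Nilpotency of the finite quotients}

In this section we construct a central series of $\Gamma/\Delta$ by repeatedly pulling back a finite-index subgroup along a self-embedding.

\begin{prop}\label{prop:nilp}
If $\Delta$ is a normal copy of $\Gamma$, then $\Gamma/\Delta$ is nilpotent.
\end{prop}

\begin{proof}
Let $n=[\Gamma:\Delta]$, and let $\varphi$ be an injective endomorphism of $\Gamma$ with image $\Delta$. For a subgroup $U\subseteq\Gamma$, write $U_i$ for its preimage under $\varphi^i$.

Suppose $U=\Gamma(m)$ for some $m$. By Lemma \ref{lem:core}, $U_0\subseteq U_1\subseteq\cdots$ is an ascending chain of finite-index normal subgroups, so it is eventually constant. Since $\varphi$ induces an isomorphism $\Gamma/U_{i+1}\cong\Delta U_i/U_i$, we have $[U_{i+1}:U_i]=[\Gamma:\Delta U_i]$. Therefore
\begin{equation}\label{eq:index}
[U_{i+1}:U_i]\leq n\ \text{ for all }i,\qquad \Delta U_i=\Gamma\ \text{ for large }i.
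\end{equation}

We apply this twice. First take $W=\Gamma(n)$ and fix $j$ with $\Delta W_j=\Gamma$. Next take $V=\Gamma(n^{j+1})$. The subgroup $\varphi^j(\Delta)$ has index $n^{j+1}$, so it contains $V$. As $\varphi$ is injective, $V_j\subseteq\Delta$.

Each $V_{i+1}/V_i$ has at most $n$ elements, so $W$ acts trivially on it by conjugation. That is, $[W,V_{i+1}]\subseteq V_i$. Taking preimages under $\varphi^j$ gives
$$[W_j,V_{j+i+1}]\subseteq V_{j+i}\qquad\text{for all }i\geq0.$$
Now pass to $\Gamma/\Delta$. The image of $W_j$ is the whole group. The images of $V_j\subseteq V_{j+1}\subseteq\cdots$ start at the trivial group, and by \eqref{eq:index} they reach the whole group. They therefore form a central series of $\Gamma/\Delta$.
\end{proof}

\section{Uniform bound in nilpotency class two}

The next bound holds for all normal copies at once. It comes from the fact that the finite subgroups of a fixed finitely generated abelian group have bounded order.

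\begin{prop}\label{prop:two}
There is an integer $b$ such that, for every normal copy $\Delta$ of $\Gamma$, the commutator subgroup of $\Gamma/\Delta\gamma_3(\Gamma)$ has order at most $b$.
\end{prop}

\begin{proof}
Let $N$ be the quotient of $\Gamma/\gamma_3(\Gamma)$ by its finite torsion subgroup $T$. The image $D$ of $\Delta$ in $N$ is normal of finite index. Since $D$ is torsion-free of class at most two, the surjection $\Gamma\cong\Delta\to D$ factors through a surjection $N\to D$. Its kernel is finite by (N2), hence trivial. So $D\cong N$.

The centralizer of $D$ in $N$ is the center $Z(N)$. Indeed, if $x$ centralizes $D$ and $r=[N:D]$, then $[x,y]^r=[x,y^r]=1$ for all $y\in N$, and $N$ is torsion-free.

For a finitely generated group $H$ of class at most two, let $E(H)$ be the cokernel of the homomorphism
$$H\to\Hom(H,Z(H)),\qquad h\mapsto[h,\,\cdot\,].$$
It is a finitely generated abelian group, because $H$ and $Z(H)$ are finitely generated. Put $s=|\Tor(E(N))|$, which does not depend on $\Delta$.

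Since $D$ is normal, each $x\in N$ defines an element $[x,\,\cdot\,]$ of $\Hom(D,Z(D))$. This gives a homomorphism
$$N\to E(D)\cong E(N).$$
An element $x$ lies in its kernel exactly when $d^{-1}x$ centralizes $D$ for some $d\in D$. So the kernel is $DZ(N)$, and the finite group $N/DZ(N)$ embeds in $\Tor(E(N))$. Hence for all $x,y\in N$ we have $x^s\in DZ(N)$, and so
$$[x,y]^s=[x^s,y]\in D.$$
It follows that $(N/D)'$ is a quotient of $N'/(N')^s$, which is finite because $N'$ is finitely generated abelian. Finally, the kernel of $\Gamma/\Delta\gamma_3(\Gamma)\to N/D$ is the image of $T$. We may therefore take $b=|T|\cdot[N':(N')^s]$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ and $b$ be as in Lemma \ref{lem:ab} and Proposition \ref{prop:two}, and set $\Lambda=\Gamma(tb)$. For $k\leq l$, the group $\Gamma$ acts by conjugation on
$$P_{k,l}:=\Gamma_k/\Gamma_l\gamma_3(\Gamma_k).$$

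\medskip\noindent\textbf{Step 1 ($\Lambda$ acts trivially on every $P_{k,l}$).}
Since $\Gamma_l$ is a normal copy of $\Gamma_k\cong\Gamma$, Proposition \ref{prop:two} shows that the image of $\Gamma_k'$ in $P_{k,l}$ has order at most $b$. By Lemma \ref{lem:ab}, the image of $\Gamma'\cap\Gamma_k$ then has order at most $tb$. For $x\in\Gamma_k$ and $g\in\Gamma$,
$$g^{-1}xg=x[x,g]\in x(\Gamma'\cap\Gamma_k).$$
So every $\Gamma$-orbit in $P_{k,l}$ has at most $tb$ elements, and Lemma \ref{lem:core} applies.

\medskip\noindent\textbf{Step 2 (the tail of the chain has abelian sections).}
As $\Lambda$ has finite index, the descending chain $(\Lambda\Gamma_k)_k$ stabilizes. Fix $k$ such that $\Gamma_k\subseteq\Lambda\Gamma_l$ for all $l\geq k$. Both $\Lambda$ and $\Gamma_l$ act trivially on $P_{k,l}$. Hence so does $\Gamma_k$, which means that $P_{k,l}$ is abelian. The group $\Gamma_k/\Gamma_l$ is nilpotent by Proposition \ref{prop:nilp}, so it is abelian by (N4). This holds for all $l\geq k$, and thus $\Gamma_k'\subseteq\Gamma_\infty$.

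\medskip\noindent\textbf{Step 3 (conclusion).}
Lemma \ref{lem:ab} gives $[\Gamma':\Gamma_k']\leq t\,[\Gamma:\Gamma_k]$. By Step 2, the commutator subgroup $L'$ of $L=\Gamma/\Gamma_\infty$ is therefore finite. The subgroups $\Gamma_l/\Gamma_\infty$ descend and have trivial intersection, so one of them meets $L'$ trivially. For this $l$, the natural map
$$L\to L/L'\times\Gamma/\Gamma_l$$
is injective, and $L$ is nilpotent by Proposition \ref{prop:nilp}. Since $L'\subseteq\Tor(L)$, the finitely generated torsion-free group $L/\Tor(L)$ is abelian, hence free abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Put $\Gamma_k=\varphi^k(\Gamma)$. If $\Gamma_1$ is characteristic in $\Gamma$, then each $\Gamma_{k+1}$ is characteristic in $\Gamma_k$, so all $\Gamma_k$ are indeed normal. Injectivity gives $\varphi^k(\Gamma_\infty)=\Gamma_\infty$. Hence $\Gamma/\Gamma_\infty\cong\Gamma_k/\Gamma_\infty$ for every $k$, and Remark \ref{rmk:tail} finishes the proof.
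\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
Both $L'$ and $\Gamma_\infty$ are finite, so $\Gamma'$ is finite, say of order $m$. Every conjugacy class of $\Gamma$ then has at most $m$ elements. By Lemma \ref{lem:core}, the finite-index subgroup $\Gamma(m)$ is central.
\end{proof}

\end{document}
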